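\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\St}{St}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}
\title[Geodesic triangulations and spectrum]{A short proof of the approximation of the spectrum of a manifold by discretization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Aubry's theorem on the approximation of the eigenvalues of a closed Riemannian manifold by those of a geodesic triangulation. It needs no pointwise estimate on the eigenfunctions and no bound on the derivatives of the curvature, and it gives an error which is quadratic in the mesh.
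\end{abstract}
\maketitle

\section{Introduction}

We give a new proof of the main theorem of E.~Aubry \cite{Au}: the eigenvalues of a closed manifold are close to those of an explicit discrete Laplacian on a fine geodesic triangulation, with an error controlled by the curvature, the diameter and the injectivity radius. The proof rests on two facts.
\begin{enumerate}
\item The Riemannian centre of mass attaches to the vertices $x_i$ a partition of unity $(\varphi_i)$ such that $\sum_i\varphi_i(y)\exp_y^{-1}(x_i)=0$ at every point $y$.
\item Every smooth function $f$ therefore satisfies the exact identity
\begin{equation}\label{key}
f=\sum_i\varphi_iF_i,\qquad\text{where}\quad F_i(y)=f(y)+d_yf\bigl(\exp_y^{-1}(x_i)\bigr),
\end{equation}
and $F_i$ is almost constant near $x_i$. We discretize $f$ by replacing each $F_i$ with its mean value.
\end{enumerate}

\subsection{Definitions and notations}
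Throughout, $(M^n,g)$ is closed and connected, with diameter $\delta_M$, injectivity radius $i_M$, sectional curvature $\sec$ and eigenvalues $0=\lambda_0(M)<\lambda_1(M)\leq\cdots$.

The following notions are those of \cite{Au}. A \emph{geodesic triangulation} $T$ consists of points $x_1,\dots,x_N$ of $M$ and of an abstract simplicial complex $K$ on these points, subject to the axioms recalled in Section~\ref{def}. The length of an edge is the distance between its ends, and the \emph{mesh} $m_T$ is the largest such length. Let $S_n$ be the set of $n$-simplices. If $\sigma\in S_n$ has vertices $x_{i_0},\dots,x_{i_n}$ with $i_0<\dots<i_n$, we put $X_\sigma=x_{i_0}$ and call $A^\sigma$ the Gram matrix of the vectors $v_k^\sigma=\exp_{X_\sigma}^{-1}(x_{i_k})$, $1\leq k\leq n$. The \emph{thinness} $\Theta_T\geq1$ is the largest of the numbers $m_T(\det A^\sigma)^{-1/(2n)}$ and of the ratios of two edge lengths. For $u\in\R^N$, let
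\begin{align*}
|u|_T^2&=\frac{2}{(n+2)!}\sum_{\sigma\in S_n}\sqrt{\det A^\sigma}\sum_{0\leq k\leq l\leq n}u_{i_k}u_{i_l},\\
q_T(u)&=\frac1{n!}\sum_{\sigma\in S_n}\sqrt{\det A^\sigma}\sum_{k,l=1}^n(A^\sigma)^{kl}(u_{i_k}-u_{i_0})(u_{i_l}-u_{i_0}),
\end{align*}
where the $(A^\sigma)^{kl}$ are the entries of the inverse of $A^\sigma$. The eigenvalues of $q_T$ relative to $|\cdot|_T^2$ are written $\lambda_0(T)\leq\dots\leq\lambda_{N-1}(T)$.

\subsection{Main results}
Since $\lambda_0(T)=\lambda_0(M)=0$, we fix an integer $p\geq1$. Our aim is the following statement, which is Theorem~1.1 of \cite{Au}.

\begin{theorem}[Aubry]\label{main}
For every $n\geq2$ there is $c(n)>0$ with the following property. Let $\epsilon\in\left]0,1\right[$ and $\Lambda\geq0$. If
\begin{enumerate}
\item[i)] $\delta_M^2|\sec|\leq\Lambda^2$,
\item[ii)] $T$ is a geodesic triangulation of $M$ with $\frac{m_T}{\delta_M}\leq c(n)\bigl(\frac{i_M}{\delta_M\Theta_Te^{e^\Lambda}p}\bigr)^{3n^3}\epsilon$,
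\end{enumerate}
then
$$(1-\epsilon)\lambda_p(T)\leq\lambda_p(M)\leq(1+\epsilon)\lambda_p(T).$$
\end{theorem}

We deduce it from a sharper estimate, quadratic in the mesh.

\begin{theorem}\label{sharp}
There are $c(n),C(n)>0$ such that, if $|\sec|\leq\kappa^2$ and if the geodesic triangulation $T$ satisfies
$$5m_T\leq i_M\qquad\text{and}\qquad\beta:=\Theta_T^{3n}m_T^2\bigl(\lambda_p(M)+\kappa^2\bigr)\leq c(n),$$
then $p<N$ and $|\lambda_p(T)-\lambda_p(M)|\leq C(n)\,\beta\,\lambda_p(M)$.
\end{theorem}

\begin{remark}\label{lengths}
As in \cite{Au}, the constants can be computed, and $A^\sigma$ can be replaced by the matrix
$$\tilde A^\sigma_{kl}=\tfrac12\bigl[d(X_\sigma,x_{i_k})^2+d(X_\sigma,x_{i_l})^2-d(x_{i_k},x_{i_l})^2\bigr],$$
which involves only edge lengths. This is checked at the end of Section~\ref{concl}.
\end{remark}

The same estimates apply to the eigenfunctions. The linear maps $W$ and $R$ below are described in Section~\ref{steps}.

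\begin{theorem}\label{vect}
In the setting of Theorem~\ref{sharp}, let $\Delta f=\lambda f$ with $\lambda=\lambda_p(M)$ and $\|f\|_2=1$. For $\gamma\in\left]0,1\right]$, let $Q$ be the $|\cdot|_T$-orthogonal projection on the sum of the eigenspaces of $q_T$ whose eigenvalues $\mu$ satisfy $|\mu-\lambda|<\gamma\lambda$. Then
$$\|f-WQRf\|_2\leq C(n)\sqrt\beta/\gamma.$$
\end{theorem}

\begin{remark}
Theorem~\ref{vect} is a complement, not used in the proof of Theorem~\ref{main}. It is the counterpart of \cite[Theorem~1.4]{Au} for our maps $W$ and $R$, which differ from those of \cite{Au}. The existence of fine triangulations with bounded thinness \cite[Theorem~1.5]{Au} is a separate question, which we do not consider.
\end{remark}

\subsection{Main steps of the proof}\label{steps}
By the min-max principle, it is enough to transfer functions in both directions with almost no increase of their Rayleigh quotients. This scheme is also that of \cite{Au} and \cite{BIK}.
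\begin{enumerate}
\item In Section~\ref{triang} we show that the centre of mass is an almost isometric homeomorphism $\Phi$ from the piecewise flat complex $|K|$ to $M$. The $\varphi_i$ are the coordinates of $\Phi^{-1}$, and the map $Wu=\sum u_i\varphi_i$ almost preserves both quadratic forms.
\item In Section~\ref{eigen} we let $(Rf)_i$ be the mean of $F_i$ on a ball around $x_i$. Identity \eqref{key} and the Poincar\'e inequality bound $WRf-f$ by the $L^2$ norms of $df$ and of the Hessian $Ddf$, and the latter is given by Bochner's formula.
\end{enumerate}
The first step replaces the thickened faces and the gluing by cut-off functions of \cite{Au}. The second replaces its Moser iterations. The only curvature comparison we quote is Theorem~\ref{jacobi}.

The centre of mass comes from K.~Grove and H.~Karcher \cite{GK,Ka}, and the first step is essentially known. R.~Dyer, G.~Vegter and M.~Wintraecken \cite{DVW} give criteria for $\Phi$ to be a triangulation with small distortion (see also \cite{BDGW}), and S.~von Deylen, D.~Glickenstein and M.~Wardetzky \cite{De,DGW} estimate $d\Phi$ by implicit differentiation. We follow their ideas, but give a direct and complete proof from the axioms of \cite{Au}.

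It is in the second step that we depart from these works. The interpolation estimates of \cite{De,DGW} go through the second derivatives of $\Phi$. Their constants depend on the covariant derivative of the curvature, which Theorem~\ref{main} does not allow. The recent work \cite{Wa} also assumes bounds on higher derivatives of the parametrizations, and the earlier convergence theorem of J.~Dodziuk and V.~Patodi \cite{DP} concerns a fixed manifold. With \eqref{key}, $\Phi$ is differentiated only once. We know of no earlier use of this identity for that purpose. Its Euclidean ancestors are the local averages of Cl\'ement \cite{Cl}, the averaged Taylor polynomials of Dupont and Scott \cite{DS}, and the partition of unity estimate of Melenk and Babu\v ska \cite{MB}. For a different discrete Laplacian, D.~Burago, S.~Ivanov and Y.~Kurylev \cite{BIK} already avoided pointwise estimates by averaging.

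\section{Geodesic triangulations}\label{triang}

We write $m=m_T$ and $\Theta=\Theta_T$. The letters $c$, $C$ and the symbol $O$ stand for constants that depend only on $n$. In Sections~\ref{triang} and~\ref{eigen} we assume that, for some $\kappa\geq0$,
\begin{equation}\label{hyp}
|\sec|\leq\kappa^2,\qquad5m\leq i_M,\qquad\eta:=\Theta^n\kappa^2m^2\leq c,
\end{equation}
with $c$ small enough. In particular $4\kappa m\leq1$.

\subsection{Definition}\label{def}
Every simplex of $K$ is required to be a face of an $n$-simplex. We realize $K$ in $\R^N$ by sending $x_i$ to the basis vector $e_i$. A point of the realization $|K|$ is thus a family of weights $\theta_i\geq0$, with sum $1$, supported on a simplex. Let $\St(j)$ be the union of the closed simplices containing $e_j$. We put $V_i(y)=\exp_y^{-1}(x_i)$ when $d(y,x_i)<i_M$, and
$$L_j:\St(j)\to T_{x_j}M,\qquad L_j(\theta)=\sum_i\theta_iV_i(x_j).$$
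In this notation, the two axioms of \cite{Au} are as follows.
\begin{enumerate}
\item[(T1)] For each $j$, the cones $C_\sigma=\R_+L_j(\sigma)$, $\sigma\ni e_j$, triangulate the unit sphere of $T_{x_j}M$. That is, $\dim C_\sigma=\dim\sigma$, these cones cover $T_{x_j}M$, and $C_\sigma\cap C_\tau=C_{\sigma\cap\tau}$.
\item[(T2)] If $\sigma\ni e_j$ and $\tau\ni e_k$ are disjoint $n$-simplices, then $\exp_{x_j}L_j(\sigma)$ and $\exp_{x_k}L_k(\tau)$ are disjoint.
\end{enumerate}

A vector tangent to $\sigma\in S_n$ is a family $a=(a_i)$ supported on $\sigma$ with $\sum a_i=0$. We define $L_j(a)$ by the same formula as above, we write $\|a\|_1=\sum|a_i|$, and we give $\sigma$ the flat metric $|a|_\sigma=|\sum a_iV_i(X_\sigma)|$. In the coordinates $\theta_{i_1},\dots,\theta_{i_n}$ this metric has matrix $A^\sigma$. Hence $\Vol\sigma=\sqrt{\det A^\sigma}/n!$ and $\int_\sigma\theta_{i_k}\theta_{i_l}=(1+\delta_{kl})\sqrt{\det A^\sigma}/(n+2)!$. With $\hat u(\theta)=\sum u_i\theta_i$, this gives
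\begin{equation}\label{flat}
|u|_T^2=\int_{|K|}\hat u^2,\qquad q_T(u)=\int_{|K|}|d\hat u|^2.
\end{equation}

\subsection{Metric estimates}
We use the classical comparison estimates for the differential of the exponential map and for the Hessian of the squared distance (see \cite{Ka} and \cite[\S6]{BK}).

\begin{theorem}\label{jacobi}
Assume $|\sec|\leq\kappa^2$, and let $y=\exp_xv$ with $|v|<i_M$ and $\kappa|v|\leq1$. Let $P$ be the parallel transport from $x$ to $y$ along $t\mapsto\exp_x(tv)$, and let $V(z)=\exp_z^{-1}(x)$, so that $V=-\frac12\nabla d(x,\cdot)^2$. Then
$$\|d_v\exp_x-P\|\leq\tfrac12\kappa^2|v|^2,\qquad\|DV(y)+\Id\|\leq\tfrac12\kappa^2|v|^2.$$
\end{theorem}

So if $r<i_M$ and $\kappa r\leq1$, normal coordinates on a ball $B$ of radius $r$ change lengths by a factor at most $2$. The volume and the Poincar\'e inequality of the Euclidean ball then give
\begin{equation}\label{ball}
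r^n/C\leq\Vol B\leq Cr^n,\qquad\int_B(F-F_B)^2\leq Cr^2\int_B|dF|^2,
\end{equation}
where $F_B$ is the mean of $F$ on $B$.

\begin{lemma}\label{simplex}
Let $x_i,x_j$ be vertices of $\sigma\in S_n$, let $a$ be tangent to $\sigma$, and let $y=\exp_{x_j}v$ with $|v|\leq2m$. If $P$ is the parallel transport from $x_j$ to $y$, then
\begin{align}
\|a\|_1&\leq C\Theta^nm^{-1}|a|_\sigma,\label{thin}\\
P^{-1}V_i(y)&=V_i(x_j)-v+O(\kappa^2m^3),\label{triangle}\\
P^{-1}\textstyle\sum_ia_iV_i(y)&=L_j(a)+O(\eta|a|_\sigma),\label{parallel}\\
|L_j(a)|&=(1+O(\eta))|a|_\sigma.\label{base}
\end{align}
\end{lemma}

\begin{proof}
The matrix $A^\sigma$ has trace at most $nm^2$ and determinant at least $(m/\Theta)^{2n}$. Its eigenvalues are therefore at least $n^{1-n}m^2\Theta^{-2n}$, whence \eqref{thin}. The segment from $x_j$ to $y$ stays within $3m$ of $x_i$, and integrating $DV_i=-\Id+O(\kappa^2m^2)$ along it gives \eqref{triangle}. Multiply \eqref{triangle} by $a_i$ and sum. As $\sum a_i=0$, the vector $v$ drops out, and \eqref{thin} gives \eqref{parallel}. Finally \eqref{base} follows from \eqref{parallel} applied to the pair $(X_\sigma,x_j)$ in place of $(x_j,y)$.
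\end{proof}

\begin{lemma}\label{star}
There is $h=m/(C\Theta^n)$ such that $|L_j(\theta)-L_j(\theta')|\geq h\|\theta-\theta'\|_1$ on each $\St(j)$. The image $U_j$ of $\{\theta\in|K|:\theta_j>0\}$ under $L_j$ is open and contains the open ball $B(0,h)$.
\end{lemma}

\begin{proof}
By (T1), each $v\in T_{x_j}M$ can be written in exactly one way as $\sum_{i\neq j}t_i(v)V_i(x_j)$, with coefficients $t_i(v)\geq0$ supported on a simplex containing $e_j$. Put $t_j=1-\sum_{i\neq j}t_i$. The map $t=(t_i)$ is affine on each closed cone $C_\sigma$, and $t\circ L_j=\Id$. By \eqref{thin} and \eqref{base}, it is $\frac1h$-Lipschitz for $\|\cdot\|_1$ on each cone. Cutting a segment along the cones, we see that it is $\frac1h$-Lipschitz on all of $T_{x_j}M$. It remains to note that $U_j=\{t_j>0\}$ and $t_j(0)=1$.
\end{proof}

\subsection{Barycentric coordinates}

\begin{proposition}\label{homeo}
There is a homeomorphism $\Phi:|K|\to M$, smooth on each simplex and with Lipschitz inverse, with the following properties. For $\theta\in\sigma\in S_n$, the point $\Phi(\theta)$ is within $2m$ of every vertex of $\sigma$, and
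\begin{equation}\label{centre}
\sum_i\theta_iV_i(\Phi(\theta))=0.
\end{equation}
Moreover $|d\Phi(a)|=(1+O(\eta))|a|_\sigma$ for every $a$ tangent to $\sigma$.
\end{proposition}

\begin{proof}
\emph{Construction.} Let $\theta\in\sigma$, and let $y$ minimize $\mathcal E_\theta=\sum\theta_id(x_i,\cdot)^2$ on $M$. Since $\mathcal E_\theta(y)\leq\mathcal E_\theta(X_\sigma)\leq m^2$, the point $y$ is within $m$ of one vertex of $\sigma$, and so within $2m$ of all of them. A minimizing geodesic between two such points stays within $4m$ of the vertices, where $\mathcal E_\theta$ is strictly convex by Theorem~\ref{jacobi}. Hence $y$ is unique, and we call it $\Phi(\theta)$. Clearly $\Phi(e_j)=x_j$. The map $\Phi$ has a closed graph, so it is continuous. Equation \eqref{centre} says that $\nabla\mathcal E_\theta(y)=0$, and the implicit function theorem shows that $\Phi$ is smooth on $\sigma$.

Differentiating \eqref{centre}, we get
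$$\sum a_iV_i(y)=-\sum\theta_iD_{d\Phi(a)}V_i=\bigl(\Id+O(\kappa^2m^2)\bigr)d\Phi(a).$$
So by \eqref{parallel}, for any vertex $x_j$ of $\sigma$,
\begin{equation}\label{dPhi}
P^{-1}d\Phi(a)=L_j(a)+O(\eta|a|_\sigma).
\end{equation}
With \eqref{base}, this proves the estimate on $|d\Phi(a)|$.

\emph{$\Phi$ is a covering.} The map $\Psi=\exp_{x_j}^{-1}\circ\,\Phi\circ L_j^{-1}$ is continuous on $U_j$. By \eqref{dPhi}, \eqref{base} and Theorem~\ref{jacobi}, it satisfies $\|d\Psi-\Id\|\leq C\eta\leq\frac12$ in each cone. On any open ball contained in $U_j$, the map $\Psi-\Id$ is thus $\frac12$-Lipschitz, and $\Psi$ is bi-Lipschitz onto an open set by the contraction principle. The open sets $\{\theta_j>0\}$ cover $|K|$, so $\Phi$ is a local homeomorphism with Lipschitz local inverses. As $|K|$ is compact and $M$ is connected, $\Phi$ is a covering of $M$.

\emph{$\Phi$ has one sheet.} Let $\Phi(\theta)=x_1$ with $\theta\in\sigma\in S_n$. We must show that $\theta=e_1$. Average \eqref{triangle} with the weights $\theta_i$, for $y=x_1$, and use \eqref{centre}. For every vertex $x_j$ of $\sigma$ this gives
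\begin{equation}\label{close}
|L_j(\theta)-\exp_{x_j}^{-1}(x_1)|\leq C\kappa^2m^3\leq C\eta h<h/2.
\end{equation}
Fix one such $j$. The point $\exp_{x_j}L_j(\theta)$ is at distance less than $h$ from $x_1$. By Lemma~\ref{star}, it lies in $\exp_{x_1}L_1(\tau)$ for some $n$-simplex $\tau\ni e_1$. By (T2), $\sigma$ and $\tau$ share a vertex $e_k$. Then $\theta$ and $e_1$ both lie in $\St(k)$, and $L_k(e_1)=\exp_{x_k}^{-1}(x_1)$. So \eqref{close} for $x_k$ and Lemma~\ref{star} give $\|\theta-e_1\|_1<\frac12$. In particular $\theta_1>0$, and $\theta\in\St(1)$. Now \eqref{centre} reads $L_1(\theta)=0=L_1(e_1)$, and so $\theta=e_1$.
\end{proof}

We write $\Phi^{-1}=(\varphi_1,\dots,\varphi_N)$ and $Wu=\sum u_i\varphi_i=\hat u\circ\Phi^{-1}$. The function $\varphi_i$ is nonnegative, Lipschitz, and supported in the closed ball $B_i$ of centre $x_i$ and radius $2m$.

\begin{corollary}\label{hat}
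We have the following properties.
\begin{enumerate}
\item $\sum\varphi_i=1$, $\sum\varphi_iV_i=0$, and $\sum|d\varphi_i|\leq C\Theta^n/m$ almost everywhere.
\item $\|Wu\|_2^2=(1+O(\eta))|u|_T^2$ and $\|dWu\|_2^2=(1+O(\eta))q_T(u)$ for all $u\in\R^N$.
\item No point of $M$ belongs to more than $C\Theta^n$ of the balls $B_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
Point (1) follows from Proposition~\ref{homeo} and \eqref{thin}, and point (2) from a change of variables in \eqref{flat}. If $\sigma$ is an $n$-simplex containing $e_i$, then $\int_M\varphi_i\geq\frac12\int_\sigma\theta_i\geq m^n/(C\Theta^n)$. The sum of these integrals over the $i$ such that $y\in B_i$ is at most $\Vol B(y,4m)\leq Cm^n$. This proves (3).
\end{proof}

\section{Estimates on the eigenfunctions}\label{eigen}

For $f\in C^\infty(M)$, let $F_i=f+df(V_i)$ on $B_i$, and let $(Rf)_i$ be the mean of $F_i$ on $B_i$. This defines a linear map $R:C^\infty(M)\to\R^N$. Let $E_p$ be the span of $p+1$ orthonormal eigenfunctions associated with $\lambda_0(M),\dots,\lambda_p(M)$. We put $\lambda=\lambda_p(M)$, so that $\beta=\Theta^{3n}m^2(\lambda+\kappa^2)$.

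\begin{proposition}\label{interp}
Let $f\in E_p$ with $\|f\|_2=1$, and let $\rho=WRf-f$. Then
$$\|\rho\|_2\leq C\beta\qquad\text{and}\qquad\|d\rho\|_2^2\leq C\beta\lambda.$$
\end{proposition}

\begin{proof}
We have $dF_i(w)=Ddf(w,V_i)+df(w+D_wV_i)$. By Theorem~\ref{jacobi},
$$|dF_i|\leq2m\bigl(|Ddf|+\kappa|df|\bigr)\quad\text{on }B_i.$$
Moreover $\|df\|_2^2\leq\lambda$, and Bochner's formula gives
$$\|Ddf\|_2^2=\|\Delta f\|_2^2-\int_M\Ric(\nabla f,\nabla f)\leq\lambda^2+(n-1)\kappa^2\lambda.$$
By Corollary~\ref{hat}\,(3), it follows that
$$S:=\sum_i\int_{B_i}|dF_i|^2\leq C\Theta^nm^2\lambda(\lambda+\kappa^2).$$

Put $u=Rf$. The two identities of Corollary~\ref{hat}\,(1) give $\sum\varphi_iF_i=f$, which is \eqref{key}. Hence
$$\rho=\sum_i\varphi_i(u_i-F_i),\qquad d\rho=\sum_i(u_i-F_i)\,d\varphi_i-\sum_i\varphi_i\,dF_i.$$
The Cauchy--Schwarz inequality and the Poincar\'e inequality \eqref{ball} now give
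\begin{align*}
\|\rho\|_2^2&\leq\sum_i\int_{B_i}(u_i-F_i)^2\leq Cm^2S\leq C\beta^2,\\
\|d\rho\|_2^2&\leq\frac{C\Theta^{2n}}{m^2}\sum_i\int_{B_i}(u_i-F_i)^2+2S\leq C\Theta^{2n}S\leq C\beta\lambda.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{sharp}}

\subsection{Comparison of the spectra}
We first prove Theorem~\ref{sharp}. Since $\eta\leq\beta$, its assumptions imply \eqref{hyp}. Let $f\in E_p$ with $\|f\|_2=1$. By Proposition~\ref{interp}, we have $\|WRf\|_2\geq1-C\beta$ and
$$\|dWRf\|_2^2=\|df\|_2^2+2\int_M\rho\,\Delta f+\|d\rho\|_2^2\leq(1+C\beta)\lambda.$$
By Corollary~\ref{hat}\,(2),
\begin{equation}\label{Rf}
|Rf|_T^2\geq1-C\beta>0\qquad\text{and}\qquad q_T(Rf)\leq(1+C\beta)\lambda.
\end{equation}
So $R(E_p)$ has dimension $p+1$. Hence $p<N$, and the min-max principle gives
$$\lambda_p(T)\leq(1+C\beta)\lambda_p(M).$$
Conversely, apply $W$ to the span of the first $p+1$ eigenvectors of $q_T$. Corollary~\ref{hat}\,(2) and the min-max principle give
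$$\lambda_p(M)\leq(1+C\eta)\lambda_p(T).$$
Theorem~\ref{sharp} follows.\qed

\subsection{Conclusion}\label{concl}
To obtain Theorem~\ref{main}, we bound $\lambda_p(M)$ by means of disjoint balls, as S.-Y.~Cheng does in \cite{Ch}. Put $\kappa=\Lambda/\delta_M$ and $r=\frac{i_M}{2p(1+\Lambda)}$. Since $i_M\leq\delta_M$, we have $\kappa r\leq1$ and $2pr\leq\delta_M$. A minimizing geodesic of length $\delta_M$ thus carries the centres $z_0,\dots,z_p$ of $p+1$ disjoint open balls of radius $r$. By the volume bounds in \eqref{ball} for the radii $r$ and $r/2$, the functions $(r-d(z_k,\cdot))_+$ have Rayleigh quotients at most $C/r^2$. Hence $\lambda_p(M)+\kappa^2\leq C/r^2$.

Let $Z=\delta_M\Theta e^{e^\Lambda}p/i_M\geq1$. Assumption ii) reads $m/\delta_M\leq c(n)Z^{-3n^3}\epsilon$. It gives
$$m\leq c(n)\,i_M\qquad\text{and}\qquad\beta\leq C\Theta^{3n}\frac{m^2}{r^2}\leq CZ^{3n}\frac{m^2}{\delta_M^2}\leq Cc(n)^2\epsilon^2.$$
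If $c(n)$ is small enough, Theorem~\ref{sharp} applies and yields $|\lambda_p(T)-\lambda_p(M)|\leq\frac\epsilon2\lambda_p(M)$. In particular $\lambda_p(M)\leq2\lambda_p(T)$, so that $|\lambda_p(T)-\lambda_p(M)|\leq\epsilon\lambda_p(T)$. This proves Theorem~\ref{main}.\qed

\medskip
We now check Remark~\ref{lengths}. By \eqref{triangle}, $d(x_{i_k},x_{i_l})=|v_l^\sigma-v_k^\sigma|+O(\kappa^2m^3)$, and so $\tilde A^\sigma=A^\sigma+O(\kappa^2m^4)$. The eigenvalues of $A^\sigma$ are at least $m^2/(C\Theta^{2n})$, so the two flat metrics agree up to a factor $1+O(\beta)$. By \eqref{flat}, the discrete eigenvalues do too. The thinness may also be computed from the $\tilde A^\sigma$. Indeed $\det\tilde A^\sigma=\det A^\sigma+O(\kappa^2m^{2n+2})$, so the two thinnesses are within a factor $2$ of each other as soon as $\beta$ is small for one of them.

\section{Proof of Theorem \ref{vect}}

We use the standard residual argument for approximate eigenvectors. Let $u=Rf$ and $\rho=Wu-f$. For $w\in\R^N$, put $\|w\|_*^2=q_T(w)+\lambda|w|_T^2$. By Corollary~\ref{hat}\,(2) and polarization,
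$$q_T(u,w)-\lambda\langle u,w\rangle_T=\int_M\bigl(\langle dWu,dWw\rangle-\lambda\,Wu\,Ww\bigr)+O\bigl(\eta\|u\|_*\|w\|_*\bigr).$$
Since $\Delta f=\lambda f$, we may replace $Wu$ by $\rho$ in the integral. Proposition~\ref{interp} and Corollary~\ref{hat}\,(2) then give $\|u\|_*\leq C\sqrt\lambda$ and
$$q_T(u,w)-\lambda\langle u,w\rangle_T\leq C\sqrt{\beta\lambda}\,\|w\|_*.$$
Write $u-Qu=u_++u_-$, where $u_\pm$ is the component of $u$ on the eigenvalues $\mu$ with $\pm(\mu-\lambda)\geq\gamma\lambda$, and take $w=u_+-u_-$. For these eigenvalues $|\mu-\lambda|\geq\frac\gamma3(\mu+\lambda)$, so the left-hand side is at least $\frac\gamma3\|w\|_*^2$. Therefore
$$|u-Qu|_T=|w|_T\leq\|w\|_*/\sqrt\lambda\leq C\sqrt\beta/\gamma,$$
and $\|f-WQu\|_2\leq\|\rho\|_2+C|u-Qu|_T\leq C\sqrt\beta/\gamma$.\qed

\begin{thebibliography}{BDGW}

\bibitem[Au]{Au} E.~Aubry, \emph{Approximation of the spectrum of a manifold by discretization}, arXiv:1301.3663 (2013).

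\bibitem[BDGW]{BDGW} J.-D.~Boissonnat, R.~Dyer, A.~Ghosh, M.~Wintraecken, \emph{Local criteria for triangulation of manifolds}, arXiv:1803.07642 (2018).

\bibitem[BIK]{BIK} D.~Burago, S.~Ivanov, Y.~Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory 4 (2014), 675--714.

\bibitem[BK]{BK} P.~Buser, H.~Karcher, \emph{Gromov's almost flat manifolds}, Ast\'erisque 81 (1981).

\bibitem[Ch]{Ch} S.-Y.~Cheng, \emph{Eigenvalue comparison theorems and its geometric applications}, Math. Z. 143 (1975), 289--297.

\bibitem[Cl]{Cl} P.~Cl\'ement, \emph{Approximation by finite element functions using local regularization}, RAIRO Anal. Num\'er. 9 (1975), 77--84.

\bibitem[De]{De} S.~W.~von Deylen, \emph{Numerical approximation in Riemannian manifolds by Karcher means}, Dissertation, Freie Universit\"at Berlin (2014), arXiv:1505.03710.

\bibitem[DGW]{DGW} S.~W.~von Deylen, D.~Glickenstein, M.~Wardetzky, \emph{Distortion estimates for barycentric coordinates on Riemannian simplices}, arXiv:1610.01168 (2016).

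\bibitem[DP]{DP} J.~Dodziuk, V.~K.~Patodi, \emph{Riemannian structures and triangulations of manifolds}, J. Indian Math. Soc. 40 (1976), 1--52.

\bibitem[DS]{DS} T.~Dupont, R.~Scott, \emph{Polynomial approximation of functions in Sobolev spaces}, Math. Comp. 34 (1980), 441--463.

\bibitem[DVW]{DVW} R.~Dyer, G.~Vegter, M.~Wintraecken, \emph{Riemannian simplices and triangulations}, Geom. Dedicata 179 (2015), 91--138.

\bibitem[GK]{GK} K.~Grove, H.~Karcher, \emph{How to conjugate $C^1$-close group actions}, Math. Z. 132 (1973), 11--20.

\bibitem[Ka]{Ka} H.~Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. 30 (1977), 509--541.

\bibitem[MB]{MB} J.~M.~Melenk, I.~Babu\v ska, \emph{The partition of unity finite element method: basic theory and applications}, Comput. Methods Appl. Mech. Engrg. 139 (1996), 289--314.

\bibitem[Wa]{Wa} T.~A.~Wasserman, \emph{Convergence of finite element exterior calculus for the Hodge--Dirac and Hodge--Laplace problems on closed Riemannian manifolds}, arXiv:2611.12171 (2026).

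\end{thebibliography}
\end{document}
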